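\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\vU}{\vec{\mathbf U}}
\newcommand{\vS}{\vec{\mathbf S}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}
\title{Modified wave operators for wave equations with arbitrary repulsive potentials, and the threshold decay rate $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

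\begin{abstract}
We study the wave equation with a nonnegative radial potential $q$ on the half line or on $\R^d$, $d\ge2$. Fan and Shen constructed a unitary modified wave operator for repulsive potentials with decay rate $\beta>1/3$, under conditions on their derivatives. We prove that one exists for every nonincreasing potential tending to zero. No decay rate, continuity or bound near the origin is needed, and the phase is given by a max--min formula. For slowly oscillating potentials we show that $1/3$ is the true threshold: decay $o(|x|^{-1/3})$ suffices, whereas no Fourier multiplier modification works for $|x|^{-1/3}(2+\sin|x|^{2/3})$. At the threshold we give a necessary and sufficient condition. Radial symmetry cannot be dropped.
\end{abstract}

\section{Introduction}

\subsection{Topic and background}

This paper concerns the long time behaviour of finite-energy solutions of
\begin{equation}\label{wave}
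\partial_t^2u-\Delta u+q(|x|)u=0,\qquad (x,t)\in X\times\R,
\end{equation}
where $X$ is $\R^d$ with $d\ge2$, or $\R^+$ with the Dirichlet condition. When $q\ge0$ decays slowly, one compares $u$ with a free evolution in which the phase $|\xi|t$ is replaced by another function $\eta(\xi,t)$. We ask for which potentials this can be done.

\paragraph{Schr\"odinger equations} Modified wave operators go back to Dollard \cite{Dol}. H\"ormander \cite{Ho76} obtained the phase from a Hamilton--Jacobi equation. The general theories of existence and completeness are due to H\"ormander \cite[Chapter XXX]{Ho}, Derezi\'nski--G\'erard \cite{DG} and Ito--Skibsted \cite{IS}. Up to a short-range term, they require the second derivatives of the potential to decay faster than $|x|^{-2}$. Oscillating long-range potentials were studied by Mochizuki--Uchiyama \cite{MU}. In one dimension, Christ--Kiselev \cite{CK2} constructed modified wave operators for potentials in $L^1+L^p$, $p<2$. For the spectrum and eigenfunctions of potentials of bounded variation, and of slowly varying potentials, see Weidmann \cite{We} and Christ--Kiselev \cite{CK1}.

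\paragraph{Wave equations} Iwashita \cite{Iw} transferred the smooth long-range theory to wave equations by an invariance principle. Denisov \cite{De} treated square integrable potentials on the half line with $|q|\lesssim(1+x)^{-1/2}$. The closest work is that of Fan and Shen \cite{FS}. On $\R^+$ and on $\R^d$, $d\ge3$, they obtain a unitary modified wave operator between the energy spaces for $C^1$ potentials with $q'<0$ and $0<q\lesssim x^{-\beta}$ at infinity, where $\beta>1/3$. They restrict the singularity at the origin. If $\beta\le1/2$ they also assume $|q'|\lesssim x^{-1-\beta}$ and, on $\R^d$, a condition on $q''$.

Smooth tails such as $x^{-\beta}$ belong to the classical theory for every $\beta>0$. The difficulty lies in combining slow decay with lack of regularity, as in the staircases $2^{-\lfloor\log_2x\rfloor/10}$ and $1/\lfloor\log(3+x)\rfloor$.

\subsection{Main idea}

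Let $Q(t)=\int_1^tq$ tend to infinity. At time $t$, the part of a solution with time frequency $E$ is located near $|x|=t-Q(t)/(2E^2)$. The solution therefore occupies a window of length comparable to $Q(t)$, in which its local wave number is $\sqrt{E(x,t)^2-q(x)}$. A modified phase can exist only if the modulus of the Fourier transform of this profile converges strongly.

\paragraph{The main ingredients} The argument has three parts.
\begin{itemize}
\item An eigenfunction expansion, as in \cite{CK2,De,FS}, gives the profile. We keep the whole WKB phase instead of expanding it in powers of $q$. The remainder is a compact operator, so no decay rate is needed.
\item We prove a stationary phase lemma for perturbations of the phase whose second derivative is small only in $L^1$. The maximal function selects the frequencies at which the usual formula holds, and Plancherel's theorem disposes of the others.
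\item For the converse we expand the averaged Fourier density at high frequency. Its first correction is the derivative of $q$, averaged at the scale $Q(t)^{1/2}$. The threshold $1/3$ comes from the balance $q\simeq Q^{-1/2}$.
\end{itemize}

\subsection{Assumptions and notations}

\begin{definition}
A function $q:\R^+\to[0,\infty)$ is \emph{repulsive} if it is nonincreasing and tends to zero at infinity.
\end{definition}

\begin{definition}
A function $0\le q\in L^1_{\rm loc}(0,\infty)$ is \emph{admissible}, with measurable long-range part $q_0\ge0$, if
\begin{itemize}
\item $q-q_0\in L^1(1,\infty)$ and $q_0(x)\to0$ as $x\to\infty$;
\item $q_0=q_1+q_2$ on $[1,\infty)$, where $q_1$ has bounded variation, and $q_2\in C^m$, $q_2'\in L^2$, $q_2^{(m)}\in L^1$ for some $m\ge2$.
\end{itemize}
\end{definition}

All the potentials of \cite{FS} are repulsive in this sense. A repulsive potential is admissible, and we then take $q_0=q_1=q$. We put
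\[
Q(t)=\int_1^tq_0(s)\,ds,\qquad S(x,k)=\int_0^x\sqrt{(k^2-q_0(s))_+}\,ds.
\]

\paragraph{Operators and spaces} Let $\bH$ be the self-adjoint operator defined by the closure of the form $\int|\nabla u|^2+q|u|^2$ on $C_c^\infty(X\setminus\{0\})$. It is nonnegative and has no kernel. For $q=0$ it is $-\Delta=|D|^2$. The space $\dot{\mathcal H}^1_q$ is the completion of $D(\sqrt\bH)$ in the norm $\|\sqrt\bH u\|_{L^2}$, and $\dot H^1=\dot{\mathcal H}^1_0$. The propagator $\vS_q(t)$ of \eqref{wave} is unitary on $\dot{\mathcal H}^1_q\times L^2$, and it is a contraction from this space to $\dot H^1\times L^2$.

\paragraph{Phases} A \emph{phase} is a real function $\eta(\xi,t)$, measurable in $\xi$ and not necessarily radial. With $\mathcal F_0$ the Fourier transform (the sine transform on $\R^+$), it defines unitary operators on $\dot H^1\times L^2$:
\[
\vU_\eta(t)=\mathcal F_0^{-1}\begin{pmatrix}\cos\eta&|\xi|^{-1}\sin\eta\\-|\xi|\sin\eta&\cos\eta\end{pmatrix}\mathcal F_0.
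\]
Our phase is the following function of $k=|\xi|$:
\begin{equation}\label{eta}
\eta_*(k,t)=\max_{0\le x\le t}\ \min_{k/2\le E\le2k}\big[kx+Et-S(x,E)\big].
\end{equation}
Formally, at a saddle point $\partial_t\eta_*=E$, $\partial_k\eta_*=x$ and $E^2=k^2+q_0(x)$. This is the Hamilton--Jacobi equation that the phase of \cite{FS} solves approximately.

\paragraph{Other notations} Fix a real even $\omega\in C_c^\infty(-1,1)$ with $\int\omega^2=1$, and let $\rho=\omega^2$, $\rho_h=h^{-1}\rho(\cdot/h)$. A hat denotes the unitary Fourier transform. A subscript $t$ is a parameter, never a derivative, and $o(1)$ refers to $t\to+\infty$.

\subsection{Main results}

\begin{theorem}[Repulsive potentials]\label{T1}
Let $X=\R^+$ or $X=\R^d$, $d\ge2$. For every repulsive potential $q$, the limit
\[
\vec\bW=\slim_{t\to+\infty}\vU_{\eta_*}(t)^{-1}\vS_q(t)
\]
exists and is a unitary bijection from $\dot{\mathcal H}^1_q\times L^2$ onto $\dot H^1\times L^2$.
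\end{theorem}

This is a special case of part (a) of the next theorem.

\begin{theorem}[Admissible potentials]\label{T2}
Let $X$ be as above and let $q$ be admissible.
\begin{itemize}
\item[(a)] If $Q$ is bounded, or if the total variation $\Var(q_0;[t,t+Q(t)])$ tends to zero, then the conclusion of Theorem \ref{T1} holds.
\item[(b)] Suppose that $Q(t)\to\infty$ and that, for large $x$,
\begin{equation}\label{crit}
|q_0(x')-q_0(x)|\lesssim Q(x)^{-1/2}\quad\text{whenever }|x'-x|\le Q(x)^{1/2}.
\end{equation}
Then the following are equivalent:
\begin{itemize}
\item[(i)] the conclusion of Theorem \ref{T1} holds;
\item[(ii)] $\vU_\eta(t)^{-1}\vS_q(t)$ has a strong limit for some phase $\eta$;
\item[(iii)] for every $c>0$, $\displaystyle\lim_{t\to\infty}\int_t^{t+Q(t)}\big|\big(q_0*\rho_{c\sqrt{Q(t)}}\big)'(x)\big|\,dx=0$.
\end{itemize}
\end{itemize}
\end{theorem}

Condition \eqref{crit} holds if $q_0=O(x^{-1/3})$, and also if $q_0'=O(1/Q)$.

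\begin{corollary}[The threshold $1/3$]\label{C1}
The conclusion of Theorem \ref{T1} holds for every admissible potential with $q_0=o(x^{-1/3})$. On the other hand, for $0<\beta\le1/3$ the potential
\[
q(x)=x^{-\beta}(2+\sin x^{2\beta})
\]
is admissible, and there is no phase $\eta$ for which $\vU_\eta(t)^{-1}\vS_q(t)$ has a strong limit.
\end{corollary}

Thus monotonicity cannot simply be omitted from Theorem \ref{T1}. Neither can radial symmetry. The following example adapts Yafaev's construction of additional scattering channels \cite{Ya} to the wave equation.

\begin{proposition}\label{NR}
Let $d\ge2$, $0<\beta<1$, and write $x=(z,x')\in\R\times\R^{d-1}$. The potential $V(x)=\min\{|x'|^2/|x|^2,|x|^{-\beta}\}$ is nonincreasing on every ray from the origin. There is no phase $\eta$ for which $\vU_\eta(t)^{-1}\vS_V(t)$ has a strong limit, where $\vS_V$ is the corresponding propagator.
\end{proposition}

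Finally, the dispersion estimates of \cite{FS} can be replaced by an exact limit. For a finite-energy solution with data $(u_0,u_1)$, let $e=|\nabla u|^2+|\partial_tu|^2+q|u|^2$. Define a measure on $\R^+$ by $\mathsf e_u(B)=\|1_B(\sqrt\bH)\sqrt\bH u_0\|^2+\|1_B(\sqrt\bH)u_1\|^2$.

\begin{corollary}[Dispersion rate]\label{C2}
Let $q$ be admissible. If $Q(t)\to\infty$, then for every bounded continuous $\chi$
\[
\lim_{t\to+\infty}\int_X\chi\Big(\frac{t-|x|}{Q(t)}\Big)e(x,t)\,dx=\int_0^\infty\chi\Big(\frac1{2k^2}\Big)\,d\mathsf e_u(k).
\]
The unmodified wave operator $\slim\vS_0(-t)\vS_q(t)$ exists if and only if $q\in L^1(1,\infty)$.
\end{corollary}

\begin{remark}
We do not have a necessary and sufficient condition for admissible potentials that violate \eqref{crit}.
\end{remark}

\subsection{The structure of this work}

Section 2 treats the wave functions, and Section 3 finds the profile of a solution in physical space. Section 4 proves the existence results and Section 5 the non-existence results. Section 6 proves Corollary \ref{C2}. Throughout, $q$ is admissible.

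\section{Approximation of wave functions}

\subsection{Basic spectral theory}

Fix an orthonormal basis of spherical harmonics $\Theta$. The maps $w\mapsto|x|^{-(d-1)/2}w(|x|)\Theta(x/|x|)$ identify $L^2(\R^d)$ with an orthogonal sum of copies of $L^2(\R^+)$, which we call sectors. If $\Theta$ has degree $l$, then $\bH$ and $-\Delta$ act in its sector as the Friedrichs realizations of
\[
\bA=-\frac{d^2}{dx^2}+V,\quad V=\frac\mu{x^2}+q,\qquad\bA_0=-\frac{d^2}{dx^2}+\frac\mu{x^2},\qquad\mu=\Big(l+\frac{d-1}2\Big)\Big(l+\frac{d-3}2\Big).
\]
For $X=\R^+$ there is one sector, with $\mu=0$. We now fix a sector.

The form domain of $\bH$ lies in $H^1(X)$. By Rellich's theorem $1_{(0,R)}(\bA+1)^{-1/2}$ is compact, and the restriction of $\bA$ to $(0,1)$, with a Dirichlet condition at $1$, has discrete spectrum. Under the last condition the following is known; see \cite{GZ} and \cite[Lemma 2.2, Theorem 3.4]{KST}. The equation $-\phi''+V\phi=k^2\phi$ has a nontrivial solution $\phi(x,k)$, real entire in $k^2$, which lies in the domain of $\bA$ near $0$. Moreover there is a measure $\nu$ such that $w\mapsto\int\phi(x,k)w(x)\,dx$ extends to a unitary map onto $L^2(d\nu)$. This map turns $\bA$ into multiplication by $k^2$, and its inverse is $F\mapsto\int\phi F\,d\nu$. Since $\bA\ge0$ has no kernel, we may regard $\nu$ as a measure on $k>0$.

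\subsection{Wave functions}

The next lemma is a standard asymptotic integration; compare \cite{We,CK1}. We need its particular form of the remainder.

\begin{lemma}\label{WKB}
Let $I\subset\R^+$ be a compact interval. For $k\in I$ and $x\ge R=R(I)$,
\[
\phi(x,k)=\im\big(b(x,k)J(x,k)e^{iS(x,k)}\big).
\]
Here $\|b(x,\cdot)-1\|_{C^2(I)}\to0$ as $x\to\infty$, and $|\partial_xJ(x,k)|\le\ell(x)$ with $\ell\in L^1(R,\infty)$. The limits
\begin{equation}\label{jost}
J(k):=\lim_{x\to\infty}J(x,k)=\lim_{x\to\infty}k^{-1}(\phi'+ik\phi)e^{-iS}
\end{equation}
are uniform on $I$, and $J(k)$ is continuous and has no zeros.
\end{lemma}

\begin{proof}
Call a function of $(x,k)$ \emph{integrable} if it has a majorant in $L^1(R,\infty)$ that does not depend on $k\in I$. For $1\le j<m$ we have
\[
\sup_{[n,n+1]}|q_2^{(j)}|\lesssim\|q_2'\|_{L^2(n,n+1)}+\|q_2^{(m)}\|_{L^1(n,n+1)}.
\]
Hence these derivatives are in $L^2$ and tend to zero. Let $v(x)=q_2(x)+\int_x^{x+1}q_1$. Then $v\to0$ and $v'\in L^2$, while $v'-q_2'$, $v-q_0$ and $v-V$ are in $L^1(1,\infty)$. Put
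\[
p=\sqrt{k^2-v},\qquad c_j(p)=\frac1{4p^2}\Big(\frac i{2p}\Big)^{j-1},\qquad\gamma=\sum_{j=1}^{m-1}q_2^{(j)}c_j(p),\qquad\zeta=ip+\gamma.
\]
Choose $R$ so that $|v|,q_0\le k^2/2$ and $\im\zeta\ge k/2$ for $x\ge R$. Since $2ipc_{j+1}=-c_j$ and $p'=-v'/(2p)$, the function
\[
\mathcal E:=\zeta'+\zeta^2+k^2-V=\frac{i(q_2'-v')}{2p}+q_2^{(m)}c_{m-1}(p)+p'\sum_{j=1}^{m-1}q_2^{(j)}c_j'(p)+\gamma^2+v-V
\]
is integrable. So are $p-\partial_xS$ and $\Gamma'-\gamma$, where
\[
\Gamma=-\frac12\log\frac pk+\sum_{j=2}^{m-1}q_2^{(j-1)}c_j(p).
\]
The function $F=\phi'-\bar\zeta\phi$ satisfies $F'=-\bar\zeta F-\bar{\mathcal E}\phi$ and $\phi=\im F/\im\zeta$. Set
\[
J(x,k)=k^{-1}Fe^{-iS+\bar\Gamma},\qquad b=ke^{-\bar\Gamma}/\im\zeta.
\]
Then $\phi$ has the stated form, $b\to1$ with all its $k$-derivatives, and
\[
\partial_xJ=\big(i(p-\partial_xS)+\bar\Gamma'-\bar\gamma\big)J-k^{-1}e^{-iS+\bar\Gamma}\bar{\mathcal E}\phi.
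\]
As $|\phi|\lesssim|J|$, the right side is at most $|J|$ times an integrable function. The initial value $J(R,k)$ is continuous. It is nonzero because $\phi$ is real and nontrivial. Gronwall's inequality, in both directions, gives the remaining claims.
\end{proof}

\subsection{The eigenfunction expansion}

For $g\in L^2$ with compact support in $\R^+$ define
\[
\bT_\pm g(x)=(2\pi)^{-1/2}\int e^{\pm iS(x,k)}g(k)\,dk,\qquad x>0.
\]

\begin{proposition}\label{expansion}
There are a unitary operator $\bG$ on $L^2(\R^+)$ with $\sqrt\bA\,\bG=\bG k$, and a continuous function $\sigma(k)$ of modulus one, with the following property. For every compact interval $I\subset\R^+$, the operators $\bT_\pm:L^2(I)\to L^2(\R^+)$ are bounded and $\bG-\bT_+-\bT_-\sigma$ is compact on $L^2(I)$.
\end{proposition}

\begin{proof}
We first find $\nu$ by the usual truncation argument (compare \cite{Ca}). Let $\bA_n$ have the potential $V1_{(0,n)}$. Since $V-v\in L^1(1,\infty)$ and $v\to0$, the forms of $\bA$ and $\bA_n$ differ by at most $\varepsilon_n\|(\bA+1)^{1/2}w\|^2$, with $\varepsilon_n\to0$. Thus $\bA_n\to\bA$ in the norm resolvent sense.

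For $x\le x'\le n$, the Green function of $\bA_n$ is $\phi(x,k)f_n(x',k)/(\phi'(n,k)-ik\phi(n,k))$, where $f_n$ is the solution with Cauchy data $(1,ik)$ at $n$. For $k>0$ its imaginary part is $k\phi(x,k)\phi(x',k)/|\phi'(n,k)+ik\phi(n,k)|^2$. By Stone's formula, for $w\in C_c(0,n)$ and $F\in C_c(0,\infty)$,
\[
\langle F(\bA_n)w,w\rangle=\frac2\pi\int_0^\infty F(k^2)\Big|\int\phi w\,dx\Big|^2\frac{k^2\,dk}{|\phi'(n,k)+ik\phi(n,k)|^2}.
\]
Letting $n\to\infty$ and using \eqref{jost}, we get $d\nu=\frac2\pi|J(k)|^{-2}dk$. Therefore
\[
\bG g(x)=(2\pi)^{-1/2}\int\frac{2i\phi(x,k)}{J(k)}g(k)\,dk
\]
is unitary and diagonalizes $\bA$. Put $\sigma=-\overline{J(k)}/J(k)$.

Apply Lemma \ref{WKB} on an interval $I'$ containing $I$ in its interior. For an amplitude $a(x,k)$ let $T_ag=\int e^{iS}ag\,dk$. For $R'\ge R$ we claim that
\begin{equation}\label{TT}
\|T_a\|_{L^2(I)\to L^2(R',\infty)}\lesssim\sup_{x\ge R'}\|a(x,\cdot)\|_{C^2(I')}.
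\end{equation}
Insert a smooth cut-off supported in $I'$ and equal to $1$ on $I$. The kernel of $T_aT_a^*$ has the phase $\int_{x'}^x\sqrt{k^2-q_0}$. The first $k$-derivative of this phase has modulus at least $|x-x'|$, and the higher ones are $O(|x-x'|)$. Two integrations by parts give the factor $(1+|x-x'|)^{-2}$, and Schur's test proves \eqref{TT}.

Now write $J(x,k)=J(k)-\int_x^\infty\partial_sJ(s,k)\,ds$. For $x>R'$,
\[
\int e^{iS}\big(b(x,k)J(x,k)-J(k)\big)g\,dk=T_{b-1}(Jg)(x)-\int_{R'}^\infty1_{\{x<s\}}T_b\big(\partial_sJ(s,\cdot)g\big)(x)\,ds.
\]
By \eqref{TT} and Minkowski's inequality, the $L^2(R',\infty)$ norm of this function is at most
\[
C\Big(\sup_{x\ge R'}\|b(x,\cdot)-1\|_{C^2(I')}+\int_{R'}^\infty\ell\Big)\|g\|_{L^2}.
\]
The same holds for the conjugate kernel. So $1_{(R',\infty)}(\bG-\bT_+-\bT_-\sigma)$ tends to zero in norm on $L^2(I)$ as $R'\to\infty$. Finally, on $L^2(I)$ the operator $1_{(0,R')}\bG$ is compact by Rellich's theorem, and $1_{(0,R')}\bT_\pm$ are Hilbert--Schmidt.
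\end{proof}

We write $\bG_0$ for the operator associated with $\bA_0$, for which $S=kx$.

\begin{corollary}\label{out}
Let $I\subset\R^+$ be a compact interval.
\begin{itemize}
\item[(1)] For $g\in L^2(I)$ we have $e^{-it\sqrt\bA}\bG g=\bT_+(e^{-ikt}g)+o(1)$ in $L^2(\R^+)$.
\item[(2)] Let $w_t$ be bounded in $L^2(\R)$. Suppose that $\|\hat w_t\|_{L^2(\R\setminus I)}\to0$, and $\|w_t\|_{L^2(-\infty,L)}\to0$ for every $L$. Then $\bG_0^{-1}w_t=\hat w_t+o(1)$ in $L^2(\R^+)$.
\end{itemize}
\end{corollary}

\begin{proof}
(1) Since $e^{-ikt}g\rightharpoonup0$, compact operators contribute $o(1)$. It remains to see that $\bT_-(e^{-ikt}\sigma g)\to0$ in $L^2(R,\infty)$. By density we may assume that $e^{-iS(R,k)}\sigma g\in C_c^\infty(I)$. One integration by parts then gives the bound $C(x-R+t)^{-1}$.

(2) Put $F_t=1_I\hat w_t$, so that $F_t\rightharpoonup0$. With $S=kx$ we have $\bT_+F_t=w_t+o(1)$. For fixed $s$ we also have $\bT_-(e^{iks}F_t)=w_t(s-\cdot)+o(1)\to0$ in $L^2(\R^+)$. On $I$, the function $\sigma$ is a uniform limit of linear combinations of the $e^{iks}$. Hence $\bT_-(\sigma F_t)\to0$ and $\bG_0F_t=w_t+o(1)$.
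\end{proof}

\section{The profile in physical space}

In this section $Q(t)\to\infty$. We use the notation
\[
\lambda=Q(t),\qquad x=t+\lambda y,\qquad x'=t+\lambda y'.
\]

\subsection{Windows}

Since $q_0\to0$, we have $\lambda=o(t)$, and $Q(x)/\lambda\to1$ uniformly for bounded $y$. For a compact interval $Y$ of positive length let $W_Y(t)=t+Q(t)Y$, and let
\[
\mathcal V_c(Y,t)=\int_{W_Y(t)}|(q_0*\rho_{c\sqrt\lambda})'(x)|\,dx.
\]
If \eqref{crit} holds, then for $y,y'$ in a fixed bounded set and large $t$,
\begin{equation}\label{crit2}
|q_0(x')-q_0(x)|\le M(\lambda^{-1/2}+|y'-y|),
\end{equation}
where $M$ depends only on $q_0$.

\begin{lemma}\label{cover}
Given $Y$ and $Y'$, put $n=2|Y'|/|Y|+2$. For large $t$ the window $W_{Y'}(t)$ is covered by at most $n$ windows $W_Y(t_j)$, with $t_j\to\infty$ and $Q(t_j)/Q(t)\to1$. Under \eqref{crit},
\[
\limsup_{t\to\infty}\mathcal V_c(Y',t)\le n\limsup_{t\to\infty}\mathcal V_c(Y,t).
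\]
\end{lemma}

\begin{proof}
The left endpoint of $W_Y(s)$ is continuous in $s$ and tends to infinity. We can therefore choose the $t_j$ so that these endpoints run through $W_{Y'}(t)$ with spacing $\lambda|Y|/2$. Next,
\[
(q_0*\rho_h)'(x)=\int\rho_h'(s)\big(q_0(x-s)-q_0(x)\big)\,ds.
\]
By \eqref{crit2}, multiplying $h=c\sqrt\lambda$ by $1+o(1)$ changes this quantity by $o(1/\lambda)$. The inequality follows.
\end{proof}

\subsection{The profile}

Fix $I=[k_1,k_2]\subset\R^+$ and let $\tilde I=[k_1/2,2k_2]$. Take $R\ge1$ with $q_0\le k_1^2/16$ on $[R,\infty)$. For $y<0$ put
\[
G(y)=(-2y)^{-1/2},\qquad\Phi(y)=-\sqrt{-2y},\qquad\text{so that }\Phi'=G,\quad G'=G^3.
\]
Let $Y=G^{-1}(I)$ and $Y_1=G^{-1}([3k_1/4,3k_2/2])$. For $E\in\tilde I$ define
\[
\Psi_t(y,E)=\lambda^{-1}\big(S(x,E)-S(R,E)-Et\big).
\]
We have $\sqrt{E^2-q_0}=E-q_0/(2E)+O(q_0^2)$ and $\int_R^xq_0^2=o(\lambda)$. Therefore
\begin{equation}\label{Psi}
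\Psi_t(y,E)\longrightarrow Ey-\frac1{2E}
\end{equation}
with all $E$-derivatives, uniformly for $E\in\tilde I$ and bounded $y$. The limit has second $E$-derivative $-E^{-3}$, and it takes its maximum $\Phi(y)$ at $E=G(y)$. So for $y\in Y_1$ and large $t$, the function $\Psi_t(y,\cdot)$ has a unique critical point $E_t(y)\in\tilde I$, and $E_t\to G$ uniformly. Put
\[
\Phi_t(y)=\Psi_t(y,E_t(y))=\max_{E\in\tilde I}\Psi_t(y,E).
\]

The functions $\Psi_t$ and $\partial_E\Psi_t$ are Lipschitz in $y$, with derivatives $\sqrt{E^2-q_0(x)}$ and $1+o(1)$. Taking difference quotients in $\partial_E\Psi_t(y,E_t(y))=0$, we see that $E_t$ is Lipschitz and $E_t'\to G^3=G'$ in $L^\infty(Y_1)$. It follows that $\Phi_t$ is Lipschitz, and that almost everywhere
\[
\Phi_t'(y)=\sqrt{E_t(y)^2-q_0(x)}=:G(y)+r_t(y).
\]
We use this formula to define $\Phi_t'$ and $r_t$ at every point. Then $r_t\to0$ uniformly. Varying $E_t$ and $q_0$ one at a time gives, uniformly for $y,y'\in Y_1$,
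\begin{equation}\label{incr}
r_t(y')-r_t(y)=-\frac{1+o(1)}{2G(y)}\big(q_0(x')-q_0(x)\big)+o(1)|y'-y|.
\end{equation}

Let $g_1\in C_c^\infty(k_1,k_2)$ and $g=e^{-iS(R,k)}g_1$. Such functions $g$ are dense in $L^2(I)$. The \emph{profile} of $g$ is
\[
w_t(x)=\lambda^{-1/2}a(y)e^{i\lambda\Phi_t(y)},\qquad a(y)=e^{-i\pi/4}G(y)^{3/2}g_1(G(y)),
\]
extended by zero outside $W_Y(t)$. Since $G'=G^3$, we have $\|w_t\|_{L^2}=\|g\|_{L^2}$.

\begin{proposition}\label{profile}
The measures $|\hat w_t|^2dk$ converge weakly to $|g|^2dk$. In $L^2(\R^+)$ we have
\[
e^{-it\sqrt\bA}\bG g=w_t+o(1),\qquad\bG_0^{-1}e^{-it\sqrt\bA}\bG g=\hat w_t+o(1).
\]
\end{proposition}

\begin{proof}
By \eqref{Psi} and the ordinary stationary phase formula, uniformly for $y\in Y$,
\[
\bT_+(e^{-ikt}g)(x)=(2\pi)^{-1/2}\int e^{i\lambda\Psi_t(y,E)}g_1(E)\,dE=w_t(x)+o(\lambda^{-1/2}).
\]
With Corollary \ref{out}(1), this proves the first formula in $L^2(W_Y(t))$. Both $w_t$ and $e^{-it\sqrt\bA}\bG g$ have norm $\|g\|$, so the latter tends to zero outside the window. (This use of the norm is taken from \cite{FS}.) Since $\Phi_t'\to G$ uniformly, for fixed $s$ we have
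\[
\int e^{isk}|\hat w_t|^2dk=\int w_t(x+s)\overline{w_t(x)}\,dx\to\int e^{isG(y)}|a(y)|^2dy=\int e^{isk}|g|^2dk.
\]
L\'evy's continuity theorem gives the weak convergence. In particular $\|\hat w_t\|_{L^2(\R\setminus I)}\to0$, and Corollary \ref{out}(2) gives the second formula.
\end{proof}

\section{Modified wave operators}

In this section we prove Theorem \ref{T2}(a), and hence Theorem \ref{T1}, together with the implication (iii)$\Rightarrow$(i) of Theorem \ref{T2}(b).

\subsection{Stationary phase with a rough phase}

\begin{lemma}\label{SP}
Let $Y$ be a compact interval, let $\Phi\in C^3(Y)$ satisfy $\Phi''>0$, and let $a\in C^1$ be supported in the interior of $Y$. Suppose that $\lambda=\lambda(t)\to\infty$, and that real functions $\psi_t\in C^2(Y)$ satisfy
\begin{equation}\label{small}
\|\psi_t'\|_{L^\infty(Y)}+\|\psi_t''\|_{L^1(Y)}\to0.
\end{equation}
Put $P_t=\Phi+\psi_t$. Then, in $L^2(\R,dk)$,
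\[
\sqrt{\frac\lambda{2\pi}}\int a(y)e^{i\lambda(P_t(y)-ky)}dy=\frac{e^{i\pi/4}a(y_k)}{\sqrt{\Phi''(y_k)}}\exp\Big(-i\lambda\max_{y\in Y}\big(ky-P_t(y)\big)\Big)+o(1).
\]
Here $\Phi'(y_k)=k$, and the main term is zero for $k\notin\Phi'(Y)$.
\end{lemma}

\begin{proof}
Choose $0<\delta=\delta(t)\to0$ so that the quantity in \eqref{small} is at most $\delta^2$. Let $B\subset Y$ be the set where the Hardy--Littlewood maximal function of $1_Y\psi_t''$ exceeds $\delta$. The weak type inequality gives $|B|\lesssim\delta$, and hence $|P_t'(B)|\le\int_B|P_t''|\lesssim\delta$. Thus the set
\[
I_t=\big(\Phi'(Y)\cap P_t'(Y)\big)\setminus P_t'(B)
\]
satisfies $|\Phi'(Y)\setminus I_t|\to0$.

Let $k\in I_t$, and choose $y_0\in Y$ with $P_t'(y_0)=k$. Then $y_0-y_k=O(\delta^2)$. Since $y_0\notin B$,
\begin{equation}\label{good}
\int_{Y\cap[y_0-s,y_0+s]}|\psi_t''|\le2\delta s\qquad(s>0).
\end{equation}
Consequently $P_t'(y)-k=\Phi'(y)-\Phi'(y_0)+O(\delta|y-y_0|)$, and $(P_t'(y)-k)/(y-y_0)\simeq1$ on $Y$. In particular, the maximum in the statement is attained at $y_0$.

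Fix $L\ge1$. For $|y-y_0|\le L\lambda^{-1/2}$,
\[
\lambda(P_t(y)-ky)=\lambda(P_t(y_0)-ky_0)+\tfrac12\lambda\Phi''(y_0)(y-y_0)^2+O(\delta L^2+L^3\lambda^{-1/2}).
\]
By Fresnel's integral, this region contributes the main term up to $O(1/L)+o(1)$. On the rest of $Y$ we integrate by parts once. Its contribution is at most
\[
\frac CL+\frac C{\sqrt\lambda}\int_{y\in Y,\ |y-y_0|>L\lambda^{-1/2}}\frac{1+|\psi_t''(y)|}{|y-y_0|^2}\,dy\lesssim\frac1L,
\]
where we used \eqref{good} on dyadic intervals. Since $L$ is arbitrary, the formula holds uniformly on $I_t$.

By Plancherel's theorem the left side has $L^2(\R)$ norm $\|a\|_{L^2}$. The main term has the same norm, and it tends to zero in $L^2(\R\setminus I_t)$. Hence the left side also tends to zero in $L^2(\R\setminus I_t)$.
\end{proof}

\subsection{The phase function}

\begin{lemma}\label{minimax}
If $Q$ is bounded, then $\eta_*(k,t)-kt$ has a finite limit for every $k>0$. If $Q(t)\to\infty$, then in the notation of Section 3, for every $k\in(k_1,k_2)$,
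\[
\eta_*(k,t)=kt+\lambda\max_{y\in Y}\big(ky-\Phi_t(y)\big)-S(R,k)+o(1).
\]
\end{lemma}

\begin{proof}
Fix $k$. The bracket in \eqref{eta} equals $kt+(E-k)(t-x)+\Lambda(x,E)$, where
\[
0\le\Lambda(x,E):=Ex-S(x,E)\le E+Q(t)/E\qquad(0\le x\le t).
\]
At $x=t$ the minimum over $E$ is at least $kt$. For any $x$, taking $E=k/2$ shows that it is at most $kt-\frac k2(t-x)+C(1+Q(t))$. So the maximum may be restricted to $t-x\le C'(1+Q(t))$. If $Q$ is bounded, then $\Lambda(t-s,E)$ converges uniformly for bounded $s$ and $E\in[k/2,2k]$. This proves the first claim.

Now let $Q(t)\to\infty$, and put $F_t=ky-\Psi_t(y,E)$. For a large constant $L$,
\[
\frac{\eta_*-kt}\lambda=\max_{-L\le y\le0}\ \min_{k/2\le E\le2k}\Big(F_t-\frac{S(R,E)}\lambda\Big),\qquad\max_Y(ky-\Phi_t)=\max_{y\in Y}\min_{E\in\tilde I}F_t.
\]
Both rectangles contain $(y_k,k)$ in their interior, where $y_k=-1/(2k^2)$. On both, the function being optimized tends uniformly to $F=(k-E)y+1/(2E)$. This function is strictly convex in $E$, with $F(y,k)=1/(2k)$ and $\partial_EF(y,k)=y_k-y$. Thus $y_k$ is the only maximizer of $\min_EF$, and $k$ is the only minimizer of $F(y_k,\cdot)$.

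Hence for every small $\varepsilon>0$ there is $\delta>0$ such that, for large $t$, both problems may be restricted to $|y-y_k|\le\delta$, $|E-k|\le\varepsilon$. The error in the asserted formula is then at most $\sup_{|E-k|\le\varepsilon}|S(R,E)-S(R,k)|$, which tends to zero with $\varepsilon$.
\end{proof}

\subsection{Half wave operators}

\begin{proposition}\label{half}
Assume the hypothesis of Theorem \ref{T2}(a), or those of Theorem \ref{T2}(b) together with (iii). Then the limits
\[
\bW_\pm=\slim_{t\to+\infty}e^{\pm i\eta_*(|D|,t)}e^{\mp it\sqrt\bH}
\]
exist in $L^2(X)$. They are unitary, and $|D|\bW_\pm=\bW_\pm\sqrt\bH$.
\end{proposition}

\begin{proof}
By complex conjugation and orthogonal summation, it suffices to treat the upper sign in one sector.

If $Q$ is bounded, then $q$ is also admissible with long-range part zero. With that choice, Corollary \ref{out}(1) gives $e^{it\sqrt{\bA_0}}e^{-it\sqrt\bA}\to\bG_0\bG^{-1}$ strongly. So the proposition holds with the phase $kt$, and by Lemma \ref{minimax} also with $\eta_*$.

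Let $Q(t)\to\infty$, and use the notation of Section 3. We claim that, for a suitable $s=s(t)\to0$, the functions $\psi_t=(\Phi_t-\Phi)*\rho_s$ satisfy \eqref{small} and
\begin{equation}\label{close}
\lambda\|\Phi_t-\Phi-\psi_t\|_{L^\infty(Y)}\to0.
\end{equation}
In all cases $\psi_t'=r_t*\rho_s$ tends to zero uniformly.

In case (a) take $s=\lambda^{-2}$. Then \eqref{close} is clear. By \eqref{incr} and Lemma \ref{cover},
\[
\|\psi_t''\|_{L^1(Y)}\le\Var(r_t;Y_1)\lesssim\Var(q_0;W_{Y_1}(t))+o(1)\to0.
\]
In case (b) first take $s=c\lambda^{-1/2}$ with a fixed $c\le1$. By \eqref{crit2} and \eqref{incr}, for $|y'-y|\le s$ we have
\[
r_t(y')-r_t(y)=-\frac{q_0(x')-q_0(x)}{2G(y)}+o(\lambda^{-1/2})=O(\lambda^{-1/2}).
\]
Hence the left side of \eqref{close} is at most $Cc$, and
\[
\psi_t''(y)=-\frac\lambda{2G(y)}(q_0*\rho_{c\sqrt\lambda})'(x)+o(1).
\]
By (iii) and Lemma \ref{cover}, $\|\psi_t''\|_{L^1(Y)}\lesssim\mathcal V_c(Y,t)+o(1)\to0$. Letting $c=c(t)$ tend to zero slowly enough proves the claim.

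Now
\[
\hat w_t(k)=e^{-ikt}\sqrt{\frac\lambda{2\pi}}\int a(y)e^{i\lambda(\Phi_t(y)-ky)}dy.
\]
By \eqref{close} and Plancherel's theorem, the formula of Lemma \ref{SP} holds with $\Phi_t$ in place of $P_t$. Its amplitude is $e^{i\pi/4}a(y_k)\Phi''(y_k)^{-1/2}=g_1(k)$. Lemma \ref{minimax} and dominated convergence then give, in $L^2$,
\[
\hat w_t=e^{-i\eta_*(k,t)-iS(R,k)}g_1+o(1)=e^{-i\eta_*(k,t)}g+o(1).
\]
By Proposition \ref{profile}, $e^{i\eta_*(\sqrt{\bA_0},t)}e^{-it\sqrt\bA}\bG g\to\bG_0g$. As $I$ varies, the functions $g$ are dense in $L^2(\R^+)$. So the strong limit is the unitary operator $\bG_0\bG^{-1}$, which intertwines $\sqrt\bA$ and $\sqrt{\bA_0}$.
\end{proof}

\subsection{Wave equations}

We pass to the energy space by comparing norms, as in \cite{FS}. Let $f\in D(\sqrt\bH)$. Since $q\ge0$,
\[
\big\||D|e^{\pm i\eta_*}e^{\mp it\sqrt\bH}f\big\|\le\|\sqrt\bH f\|=\big\||D|\bW_\pm f\big\|.
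\]
The convergence in Proposition \ref{half} therefore holds weakly in $\dot H^1$. By the same inequality it holds strongly in $\dot H^1$.

The data $\big(f_++f_-,-i\sqrt\bH(f_+-f_-)\big)$ with $f_\pm\in D(\sqrt\bH)$ are dense in $\dot{\mathcal H}_q^1\times L^2$. The corresponding solution is
\begin{equation}\label{split}
u=e^{-it\sqrt\bH}f_++e^{it\sqrt\bH}f_-.
\end{equation}
Put $g_\pm=\bW_\pm f_\pm$. In $\dot H^1\times L^2$ we obtain
\[
\begin{pmatrix}u\\\partial_tu\end{pmatrix}=\sum_\pm e^{\mp i\eta_*}\begin{pmatrix}g_\pm\\\mp i|D|g_\pm\end{pmatrix}+o(1)=\vU_{\eta_*}(t)\begin{pmatrix}g_++g_-\\-i|D|(g_+-g_-)\end{pmatrix}+o(1).
\]
The original data and the last vector both have squared norm $2\|\sqrt\bH f_+\|^2+2\|\sqrt\bH f_-\|^2$. Vectors of the last kind are dense in $\dot H^1\times L^2$. Hence the contractions $\vU_{\eta_*}(t)^{-1}\vS_q(t)$ converge strongly to an isometry with dense range, which is a unitary bijection. When $Q$ is bounded, the same argument applies to the phase $|\xi|t$. \qed

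\section{Non-existence of modified wave operators}

The matrix in $\vU_\eta$ acts on $(|\xi|\mathcal F_0u,\mathcal F_0\partial_tu)$ as a rotation. So if $\vU_\eta(t)^{-1}(u,\partial_tu)$ converges for some phase $\eta$, then
\begin{equation}\label{nec}
|\xi|^2|\mathcal F_0u|^2+|\mathcal F_0\partial_tu|^2\quad\text{converges in }L^1(d\xi).
\end{equation}

\subsection{The necessary condition}

The implication (i)$\Rightarrow$(ii) of Theorem \ref{T2}(b) is trivial. We prove (ii)$\Rightarrow$(iii).

Fix $c>0$ and a large number $K$. Constants below may depend on $q_0$, $\omega$ and $c$, but not on $K$. The terms $o(1)$ tend to zero as $t\to\infty$ with $K$ fixed. Apply Section 3 with $I=[K-1,K+2]$, and with $0\le g_1\le1$ equal to $1$ on $[K,K+1]$. Then $\|w_t\|^2\le3$.

\paragraph{Step 1: strong convergence of the density} Consider the solution $u=e^{-it\sqrt\bA}\bG g$ in one sector. We have $i\partial_tu=e^{-it\sqrt\bA}\bG(kg)$, and the profile of $kg$ is $G(y)w_t$. Since $r_t\to0$, this profile equals $Dw_t+o(1)$ in $L^2$, where $D=-i\partial_x$.

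The integral of the density in \eqref{nec} over the sphere $|\xi|=k$ is $k^2|\bG_0^{-1}u|^2+|\bG_0^{-1}\partial_tu|^2$, because $\bG_0$ diagonalizes $\bA_0$. By Proposition \ref{profile} it follows that $2k^2|\hat w_t|^2$ converges in $L^1(I)$. The weak limit is known, so $|\hat w_t|^2\to|g|^2$ in $L^1(I)$. Put
\[
\varepsilon=\frac1{cK^3},\qquad\delta=\frac1{\varepsilon\sqrt\lambda},\qquad\omega_k(\xi)=\delta^{-1/2}\omega\Big(\frac{\xi-k}\delta\Big).
\]
Since $\delta\to0$,
\begin{equation}\label{N}
N(k):=\int_\R|\omega_k(D)w_t|^2dx=\big(\rho_\delta*|\hat w_t|^2\big)(k)\longrightarrow1\quad\text{in }L^1(K,K+1).
\end{equation}
Writing $\omega(\xi)=\int\check\omega(\tau)e^{i\tau\xi}d\tau$, we have
\begin{equation}\label{kernel}
\omega_k(D)w_t(x)=\delta^{-1/2}\int\check\omega(\tau)e^{-i\tau k/\delta}w_t(x+\tau/\delta)\,d\tau.
\end{equation}

\paragraph{Step 2: the far region} Let $\varphi(x)=\lambda\Phi_t(y)$, so that $\varphi'(x)=G(y)+r_t(y)$. By \eqref{crit2} and \eqref{incr}, for large $t$,
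\begin{equation}\label{rK}
|r_t(y')-r_t(y)|\lesssim K^{-1}(\lambda^{-1/2}+|y'-y|).
\end{equation}
Thus $\tilde G=G+r_t*\rho_{\lambda^{-1/2}}$ satisfies, on $Y$ and for $K$ large,
\[
|\tilde G(y)-\varphi'(x)|\lesssim K^{-1}\lambda^{-1/2},\qquad K^3/2\le\tilde G'\le2K^3,\qquad\tilde G=G+o(1).
\]
For $k\in[K,K+1]$ let $x(k)=t+\lambda\tilde G^{-1}(k)$, and write $x=x(k)+\sqrt\lambda\,z$. Split $N=N_{\rm near}+N_{\rm far}$ according to $|z|\le4c$ or $|z|>4c$.

If $|z|>4c$ and $x\in W_Y(t)$, then $|\tilde G(y)-k|\ge2\delta$, and so $|\varphi'(x)-k|>\delta$. Hence $\omega_k(\varphi')w_t$ vanishes in the far region. Subtract it from \eqref{kernel} and use Plancherel's theorem in $k$. This gives
\[
\int_K^{K+1}N_{\rm far}\,dk\le2\pi\int|\check\omega(\tau)|^2\big\|w_t(\cdot+\tau/\delta)-e^{i\tau\varphi'/\delta}w_t\big\|_{L^2}^2\,d\tau.
\]
For fixed $\tau$, the shift changes the amplitude of $w_t$ by $o(1)$ in $L^2$. By \eqref{rK},
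\[
|\varphi(x+\tau/\delta)-\varphi(x)-\tau\varphi'(x)/\delta|\lesssim K^3\varepsilon^2\tau^2+K^{-1}\varepsilon|\tau|\lesssim K^{-3}(1+\tau^2).
\]
The integrand is dominated by $12|\check\omega|^2$, so
\begin{equation}\label{far}
\limsup_{t\to\infty}\int_K^{K+1}N_{\rm far}\,dk\lesssim K^{-6}.
\end{equation}

\paragraph{Step 3: the near region} We have $\varphi'(x(k))=k+O(K^{-1}\lambda^{-1/2})$. By \eqref{crit2} and \eqref{incr}, uniformly in $k$ and for bounded $z$,
\[
\varphi(x(k)+\sqrt\lambda z)-\varphi(x(k))=k\sqrt\lambda z+\frac{k^3z^2}2-\frac{B(z)}{2k}+o(1).
\]
Here $B(0)=0$, and $B'(z)$ is $\sqrt\lambda\,q_0(x(k)+\sqrt\lambda z)$ minus a number independent of $z$. Moreover $|B'(z)|\lesssim1+|z|$ for $|z|\le\sqrt\lambda$. Extend $B'$ by zero outside this range.

For bounded $z$ the amplitude $a$ is, up to $o(1)$, a constant of modulus $k^{3/2}$. Put $\kappa=\varepsilon k^3=c^{-1}+O(K^{-1})$. Dominated convergence in \eqref{kernel} yields $N_{\rm near}=\kappa\int_{|z|\le4c}|\mathcal I(z)|^2dz+o(1)$, where
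\[
\mathcal I(z)=\int\check\omega(\tau)\exp\Big(i\kappa z\tau+\frac i2\kappa\varepsilon\tau^2-i\frac{B(z+\varepsilon\tau)-B(z)}{2k}\Big)d\tau.
\]
The last two terms of the exponent are $O(K^{-3}(1+\tau^2))$. Hence
\[
\mathcal I(z)=\omega(\kappa z)-\frac i2\kappa\varepsilon\,\omega''(\kappa z)-\frac i{2k}Z(z)+O(K^{-6}),
\]
where
\[
Z(z)=\int\check\omega(\tau)e^{i\kappa z\tau}\int_0^{\varepsilon\tau}B'(z+s)\,ds\,d\tau=O(K^{-3}).
\]
As $\omega$ is real, the term with $\omega''$ does not contribute to $|\mathcal I|^2$ at first order:
\[
|\mathcal I(z)|^2=\rho(\kappa z)+k^{-1}\omega(\kappa z)\im Z(z)+O(K^{-6}).
\]
The function $\omega(\kappa z)$ is supported in $|z|\le c$. In the integral $\int\omega(\kappa z)Z(z)\,dz$, move the shift by $s$ from $B'$ to the smooth factor $\omega(\kappa z)e^{i\kappa z\tau}$. Discarding the shift then costs $O(\varepsilon^2)$. Since $\int\tau\check\omega(\tau)e^{i\tau\xi}d\tau=-i\omega'(\xi)$, we get
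\[
\int\omega(\kappa z)Z(z)\,dz=-\frac{i\varepsilon}2\int\rho'(\kappa z)B'(z)\,dz+O(K^{-6}).
\]
Therefore
\begin{align}
N_{\rm near}(k)&=1-\frac1{2c^2K^4}\int\rho'(z/c)B'(z)\,dz+O(K^{-5})+o(1)\nonumber\\
&=1+\frac\lambda{2K^4}(q_0*\rho_{c\sqrt\lambda})'(x(k))+O(K^{-5})+o(1).\label{near}
\end{align}

\paragraph{Step 4: conclusion} By \eqref{N}, \eqref{far} and \eqref{near},
\[
\limsup_{t\to\infty}\int_K^{K+1}\lambda\big|(q_0*\rho_{c\sqrt\lambda})'(x(k))\big|\,dk\lesssim K^{-1}.
\]
Let $Y_K=G^{-1}([K+\frac14,K+\frac34])$, so that $|Y_K|\simeq K^{-3}$. For large $t$ the points $x(k)$ cover $W_{Y_K}(t)$, and $\lambda\,dk\simeq K^3dx$. Hence $\limsup\mathcal V_c(Y_K,t)\lesssim K^{-4}$. Lemma \ref{cover} gives $\limsup\mathcal V_c([0,1],t)\lesssim K^{-1}$. Letting $K\to\infty$ proves (iii) and completes the proof of Theorem \ref{T2}. \qed

\subsection{The threshold}

\begin{proof}[Proof of Corollary \ref{C1}]
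Let $q_0=o(x^{-1/3})$. By Theorem \ref{T2}(a) we may assume that $Q\to\infty$. Since $Q(t)=o(t^{2/3})$, condition \eqref{crit} holds. The integral in (iii) is at most $C_cQ(t)^{1/2}\sup_{x\ge t/2}q_0(x)$, which tends to zero.

Now let $q=q_0=q_2=x^{-\beta}(2+\sin x^{2\beta})$ with $0<\beta\le1/3$. At infinity $Q\simeq x^{1-\beta}$, and
\[
q'=2\beta x^{\beta-1}\cos x^{2\beta}+O(x^{-1-\beta}),\qquad q^{(m)}=O(x^{-\beta-m(1-2\beta)}).
\]
So $q$ is admissible, and \eqref{crit} holds because $q'=O(1/Q)$. The interval $[t,t+Q(t)]$ contains about $t^\beta$ periods of the cosine. Hence $\int_t^{t+Q(t)}|q'|\ge c_0>0$ for large $t$.

Since $\beta\le1/3$, we have $q''=O(x^{3\beta-2})=O(Q^{-3/2})$. On the same interval this gives $(q*\rho_{c\sqrt{Q(t)}})'=q'+O(c/Q(t))$. Thus (iii) fails for small $c$, and so does (ii).
\end{proof}

\subsection{A non-radial example}

\begin{proof}[Proof of Proposition \ref{NR}]
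For $1\le k\le3/2$ and $z>0$ put
\[
\gamma=\frac12+i\sqrt{\frac1{k^2}-\frac14},\qquad\psi_k=z^{-(d-1)\gamma/2}\exp\Big(\frac{ik\gamma|x'|^2}{2z}\Big).
\]
Since $k^2\gamma(1-\gamma)=1$, we have $2ik\partial_z\psi_k+\Delta_{x'}\psi_k=|x'|^2z^{-2}\psi_k$. Therefore
\[
(\partial_t^2-\Delta+V)\big(e^{ik(z-t)}\psi_k\big)=e^{ik(z-t)}\big(-\partial_z^2+V-|x'|^2z^{-2}\big)\psi_k.
\]
Let $z\ge2$. If $|x'|\le z^{1-\beta/2}$, then $V=|x'|^2/|x|^2$. Otherwise $|x'|^2/z\ge z^{1-\beta}$. In both cases $|V-|x'|^2z^{-2}|\lesssim z^{-2}(1+|x'|^2/z)^n$ for some $n=n(\beta)$.

Take $0\ne g\in C_c^\infty(1,3/2)$, and a smooth $\chi(z)$ equal to $0$ for $z\le2$ and to $1$ for $z\ge3$. Define
\[
v=\chi(z)\int g(k)e^{ik(z-t)}\psi_k\,dk,\qquad\mathcal M=1_{\{z\ge2\}}z^{-\frac{d-1}4}e^{-c|x'|^2/z}\Big(1+\frac{|z-t|}{\log z}\Big)^{-10},
\]
with $c>0$ small. Each $k$-derivative of the amplitudes costs at most a factor $C(\log z+|x'|^2/z)$. Integration by parts in $k$ gives
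\[
|\partial_tv|+|\nabla v|+|v|\lesssim\mathcal M,\qquad|\nabla_{x'}v|+|\nabla_{x'}\partial_tv|\lesssim z^{-1/2}\mathcal M,\qquad|(\partial_t^2-\Delta+V)v|\lesssim z^{-2}\mathcal M.
\]
For $0\le s\le2$ we have $\|z^{-s}\mathcal M\|_{L^2(\R^d)}\lesssim t^{-s}(\log t)^{1/2}$. By Duhamel's formula there is a finite-energy solution $u$ such that the energy of $u-v$ tends to zero.

By Plancherel's theorem in $t$, the integral $\iint|\partial_tv|^2dt\,dx'$ is a positive constant independent of $z\ge3$. For $z\in[2T,3T]$, the times outside $[T,4T]$ contribute an amount that tends to zero as $T\to\infty$. So $\int_T^{4T}\|\partial_tv\|^2dt\gtrsim T$, and $\|\partial_tu\|_{L^2}$ does not tend to zero.

Suppose that \eqref{nec} holds, with limit $F$. The density of $v$ has the same limit. If $\xi'$ is the variable dual to $x'$, then
\[
\int\frac{|\xi'|^2}{1+|\xi|^2}F(\xi)\,d\xi\le\lim_{t\to\infty}\big(\|\nabla_{x'}v\|^2+\|\nabla_{x'}\partial_tv\|^2\big)=0.
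\]
Hence $F=0$ and $\|\partial_tu\|_{L^2}\to0$, a contradiction.
\end{proof}

\section{Dispersion rate}

\begin{proof}[Proof of Corollary \ref{C2}]
Let $Q\to\infty$. The two sides of the formula agree for $\chi=1$, so it suffices to treat real $\chi\in C_c^\infty(\R)$. Put $\chi_t(x)=\chi((t-|x|)/\lambda)$ and $\mathbf M=\chi(\frac12\bH^{-1})$. Since $-y=1/(2G(y)^2)$, the function $\chi_tw_t$ is the profile of $\chi(1/(2k^2))g$. Proposition \ref{profile}, density and complex conjugation give
\begin{equation}\label{loc}
\slim_{t\to+\infty}\,(\chi_t-\mathbf M)e^{\mp it\sqrt\bH}=0\quad\text{in }L^2(X).
\end{equation}
By density we may take $u$ as in \eqref{split} with $f_\pm\in D(\bH)$. Since $|\nabla\chi_t|\lesssim1/\lambda$,
\[
\int\chi_te\,dx=\langle\chi_t\partial_tu,\partial_tu\rangle+\langle\chi_tu,\bH u\rangle+O(1/\lambda)=\langle\mathbf M\partial_tu,\partial_tu\rangle+\langle\mathbf Mu,\bH u\rangle+o(1).
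\]
The sum of the last two inner products does not depend on $t$, and it equals $\int\chi(1/(2k^2))\,d\mathsf e_u$.

If $q\in L^1(1,\infty)$, the unmodified wave operator exists by Section 4. Conversely, suppose that it exists and that $Q\to\infty$. Let $u=e^{-it\sqrt\bH}f$ with $0\ne f\in D(\sqrt\bH)$. Then $\partial_tu=e^{-it|D|}g_++e^{it|D|}g_-+o(1)$ for some $g_\pm\in L^2$. Corollary \ref{out}(1) with $q=0$ shows that $\chi_t\partial_tu\to0$ for every $\chi\in C_c^\infty(0,\infty)$. By \eqref{loc}, $\mathbf M\sqrt\bH f=0$ for all such $\chi$. This forces $f=0$, a contradiction.
\end{proof}

\end{document}
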